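# Every intersecting extremal brane of $E_8^{+++}$ is dual to a solution of eleven-dimensional supergravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Mutually orthogonal real roots of a very-extended algebra $\mathcal G^{+++}$ define exact solutions of its non-linear realisation. Englert and Houart matched the low-level ones with intersecting branes that share a transverse space. We complete this correspondence for M-theory. With all real roots and all exotic phases admitted, the solutions of $E_8^{+++}=E_{11}$ fall into exactly 22 duality classes, and each class is realised by an exact solution of Lorentzian eleven-dimensional supergravity. Seven classes have no overall transverse direction in any duality frame. We realise them by letting the harmonic functions depend cyclically on the world-volume coordinates of other branes. The largest class is a supersymmetric intersection of five M2-branes and five M5-branes. It has ten independent harmonic functions, one more than the maximum quoted in the literature, and ten is optimal for the orthogonal intersection rule.

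## 1 Introduction

Each simple group $\mathcal G$ determines a maximally oxidised theory of gravity, forms and dilatons, whose reduction to three dimensions has symmetry $\mathcal G$ [1]. The very-extended Kac-Moody algebra $\mathcal G^{+++}$ has been conjectured to underlie this theory [2,3]. Englert and Houart constructed a $\mathcal G^{+++}$-invariant action $\mathcal S_{\mathcal G}$ for fields depending on one parameter $\xi$, with the signature encoded in a temporal involution [4]. They then showed that the intersection rule for extremal branes [6] is the orthogonality of the corresponding real roots. Their main theorem matches the intersecting extremal branes of the oxidised theory with exact solutions of $\mathcal S_{\mathcal G}$ [5].

The space-time side of that theorem involves low-level roots and a transverse space common to all the branes. The algebraic side needs neither. Any mutually orthogonal real roots of $E_{11}$ with the right signs under the involution give a solution. They may lie at any level, and the involution may be that of a phase with several times [7,8]. Later work treated the $\mathcal G^{++}$ truncation [9], single branes of the $E_9$ tower [10], the counting of supersymmetric branes by real roots [11], and particular exotic intersections and bound states [12,13]. To our knowledge it has not been determined how many inequivalent intersections $E_{11}$ contains, or whether all of them occur in space-time.

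In supergravity, multiple intersections were classified by Bergshoeff, de Roo, Eyras, Janssen and van der Schaar [14,15] and by Lü, Pope, Tran and Xu [16]. The largest ones found there have nine independent harmonic functions, and nine is quoted as the maximum in [14,15,17].

Here we answer both questions for $E_{11}$. In Section 2 we show, for any dimension and any number of dilatons, that the harmonic function rule needs no overall transverse space, and we obtain the ten-brane solution (2.10)–(2.11). In Section 3 we prove that every $\mathcal G^{+++}$ has finitely many Weyl orbits of orthogonal real roots, and we list them for $E_{11}$. In Section 4 we include the involution and prove the main result, Theorem 3: there are 22 duality classes, and each is obtained by deleting branes from one of three Lorentzian solutions.

## 2 Intersecting branes without overall transverse space

Let brane $A$ extend along a set $I_A$ of $n_A$ coordinate directions, one of which is the time $t$. We describe every brane electrically, using the dual field strength for a magnetic one. The action is

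$$
\int d^Dx\sqrt{-g}\,\Big[R-\tfrac12\partial\phi\cdot\partial\phi-\sum_A\frac{e^{b_A\cdot\phi}}{2(n_A+1)!}F_A^2\Big],\tag{2.1}
$$

where $\phi$ is a vector of dilatons. Put $\rho_A=n_A/(D-2)$. Let $\chi_A^\mu$ be $1$ if $\mu\in I_A$ and $0$ otherwise. The roots of the branes have scalar products

$$
\beta_A\cdot\beta_B=|I_A\cap I_B|-\frac{n_An_B}{D-2}+\tfrac12\,b_A\cdot b_B ,\tag{2.2}
$$

and the intersection rule is $\beta_A\cdot\beta_B=0$ for $A\ne B$ [5,6]. We assume $\sigma_A=1/\beta_A^2>0$.

For positive functions $H_A=e^{h_A}$, the harmonic function rule [18,6] gives

$$
\begin{aligned}
ds^2&=\sum_\mu\eta_{\mu\mu}e^{2p_\mu}(dx^\mu)^2, & p_\mu&=\sum_A\sigma_A(\rho_A-\chi_A^\mu)h_A,\\
F_A&=\pm\sqrt{2\sigma_A}\;d(H_A^{-1})\wedge dx^{I_A}, & \phi&=\sum_A\sigma_Ab_Ah_A .
\end{aligned}\tag{2.3}
$$

Let $H_A$ depend only on a set $Y_A$ of coordinates disjoint from $I_A$. We write $A\to B$ if $Y_A$ meets $I_B$, that is, if $H_A$ may vary along brane $B$.

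**Theorem 1:** *Suppose that the intersection rule holds, that no pair of branes has both $A\to B$ and $B\to A$, and that*

$$
\sum_{y\in Y_A}\Big(\prod_{B:\,y\in I_B}H_B^{2\sigma_B}\Big)\,\partial_y^2H_A=0\quad\text{for all }A.\tag{2.4}
$$

*Then (2.3) solves the equations of motion of (2.1). In particular, if each $Y_A$ is a single coordinate, the $H_A$ may be arbitrary affine functions.*

For two branes these are the known partially localised solutions [18,19,20]. What we shall use is that only cycles of length two are excluded. Longer cycles $A\to B\to\dots\to A$ are allowed.

To prove the theorem, put $P=\sum_\mu p_\mu$ and $Z_\mu=P-2p_\mu$. Repeated indices are not summed in this proof. From (2.3),

$$
P=2\sum_A\sigma_A\rho_Ah_A,\qquad Z_\mu=2\sum_A\sigma_A\chi_A^\mu h_A .\tag{2.5}
$$

Since $H_A$ is constant along $I_A$, we have $\partial_\mu Z_\mu=0$ for every $\mu$. Since $\sqrt{-g}\,|g^{\mu\mu}|=e^{Z_\mu}$, it follows that $\Box=\sum_\mu g^{\mu\mu}\partial_\mu^2$. Thus (2.4) says that $\Box H_A=0$, or $\Box h_A=-(\partial h_A)^2$. The intersection rule gives

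$$
b_A\cdot\phi-2\sum_{\mu\in I_A}p_\mu=2\sum_B\sigma_B(\beta_A\cdot\beta_B)h_B=2h_A .\tag{2.6}
$$

*Form equations.* Each $F_A$ is closed. By (2.6), $e^{b_A\cdot\phi}*F_A$ has one component for each $y\in Y_A$. It lies along the complement of $I_A\cup\{y\}$ and equals $\pm\sqrt{2\sigma_A}\,e^{Z_y}\partial_yH_A$. This form is closed provided that (2.4) holds and that $\partial_\mu Z_y=0$ for $y\in Y_A$ and $\mu\in I_A$. A brane $B$ contributes to $\partial_\mu Z_y$ only if $y\in I_B$ and $\mu\in Y_B$. That would mean $A\to B\to A$, which is excluded.

*Dilaton equations.* By (2.6), $e^{b_A\cdot\phi}F_A^2/(n_A+1)!=-2\sigma_A(\partial h_A)^2$. The equations therefore read $\Box\phi=-\sum_A\sigma_Ab_A(\partial h_A)^2$, and they are satisfied.

*Einstein equations.* Using (2.6) in the stress tensor, these read

$$
R_{\mu\nu}-\tfrac12\partial_\mu\phi\cdot\partial_\nu\phi=\sum_A\sigma_A\Big[(\rho_A-\chi_A^\mu)(\partial h_A)^2g_{\mu\nu}-\partial_\mu h_A\,\partial_\nu h_A\Big].\tag{2.7}
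$$

Any diagonal metric has, for $\mu\neq\nu$,

$$
\begin{aligned}
R_{\mu\nu}&=\sum_{\lambda\ne\mu,\nu}\big[-\partial_\mu\partial_\nu p_\lambda-\partial_\mu p_\lambda\partial_\nu p_\lambda+\partial_\nu p_\mu\partial_\mu p_\lambda+\partial_\mu p_\nu\partial_\nu p_\lambda\big],\\
R_{\mu\mu}&=\sum_{\lambda\ne\mu}\big[-\partial_\mu^2p_\lambda-(\partial_\mu p_\lambda)^2+\partial_\mu p_\mu\partial_\mu p_\lambda-g_{\mu\mu}g^{\lambda\lambda}(\partial_\lambda^2p_\mu+\partial_\lambda p_\mu\partial_\lambda Z_\lambda)\big].
\end{aligned}
$$

We insert $\sum_{\lambda\neq\mu,\nu}p_\lambda=\frac12(Z_\mu+Z_\nu)$, $p_\mu=\frac12(P-Z_\mu)$ and $\partial_\mu Z_\mu=0$. The two expressions become one, valid for all $\mu,\nu$:

$$
R_{\mu\nu}=-g_{\mu\nu}\Box p_\mu-\sum_\lambda\partial_\mu p_\lambda\partial_\nu p_\lambda+\tfrac12\partial_\mu P\,\partial_\nu P-\tfrac12\partial_\mu Z_\nu\,\partial_\nu Z_\mu .\tag{2.8}
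$$

Now use (2.5) and the identity

$$
\sum_\lambda(\rho_A-\chi_A^\lambda)(\rho_B-\chi_B^\lambda)-2\rho_A\rho_B=|I_A\cap I_B|-\frac{n_An_B}{D-2}.
$$

This gives

$$
R_{\mu\nu}-\tfrac12\partial_\mu\phi\cdot\partial_\nu\phi=-g_{\mu\nu}\Box p_\mu-\sum_{A,B}\sigma_A\sigma_B\big(\beta_A\cdot\beta_B+2\chi_A^\nu\chi_B^\mu\big)\partial_\mu h_A\,\partial_\nu h_B .\tag{2.9}
$$

A non-zero term containing $\chi_A^\nu\chi_B^\mu$ would again require $A\to B\to A$. With $\sigma_A\,\beta_A\cdot\beta_B=\delta_{AB}$ and $\Box h_A=-(\partial h_A)^2$, Eq. (2.9) is exactly (2.7). This proves Theorem 1.

In an oxidised theory several branes may share one field strength, and Chern-Simons terms may be present. In eleven dimensions neither causes any difficulty. There $\sigma_A=\frac12$, and two branes obeying the intersection rule have $|I_A\cap I_B|=1,2,4$ for the pairs M2–M2, M2–M5, M5–M5 respectively.

**Lemma 1:** *For M2-branes and M5-branes satisfying the hypotheses of Theorem 1, the metric (2.3) and the four-form $F=\sum_{\rm M2}F_A+\sum_{\rm M5}*F_A$ solve eleven-dimensional supergravity.*

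To prove this, note that each $F_A$ is closed and co-closed, so $dF=d*F=0$. Also, $*F_A$ and $F_A$ give the same source in the Einstein equations. It remains to show that $F\wedge F=0$ and that the stress tensor has no cross terms between different branes.

A component of $F$ has index set $I_A\cup\{y\}$ for an M2-brane, and the complement of this set for an M5-brane, with $y\in Y_A$. Take $A\ne B$, $y\in Y_A$ and $z\in Y_B$. At most one of the statements $y\in I_B$, $z\in I_A$, $y=z$ is true. Hence $I_A\cup\{y\}$ and $I_B\cup\{z\}$ share $|I_A\cap I_B|+\kappa$ indices, with $\kappa=0$ or $1$. The corresponding components of $F$ then share $1+\kappa$, $2-\kappa$ and $1+\kappa$ indices for the three types of pair.

A cross term in the stress tensor needs at least three shared indices, and a term in $F\wedge F$ needs disjoint index sets. Neither occurs. Two components belonging to the same brane share at least three indices, so their wedge product vanishes as well. This proves the lemma.

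We now give the three solutions needed below. For the first two the coordinates are $t,x_1,u_1,\dots,x_5,u_5$, with labels taken modulo 5.

**Solution I (ten branes).** Let

$$
{\rm M2}_i=\{t,x_i,u_i\},\qquad {\rm M5}_i=\{t,u_i\}\cup\{x_j:j\ne i\},\qquad i=1,\dots,5 .
$$

Every pair obeys the intersection rule. Give these branes the functions

$$
H_i=a_i+a_i'\,u_{i+1},\qquad K_i=c_i+c_i'\,u_{i+1},
$$

with twenty arbitrary constants. The direction $u_{i+1}$ lies only in ${\rm M2}_{i+1}$ and ${\rm M5}_{i+1}$. All arrows therefore go from label $i$ to label $i+1$, and there is no cycle of length two. With $H=\prod_iH_i$ and $K=\prod_iK_i$, Lemma 1 gives the exact solution

$$
ds^2=H^{1/3}K^{2/3}\Big[-\frac{dt^2}{HK}+\sum_{i=1}^5\Big(\frac{K_i}{H_iK}\,dx_i^2+\frac{du_i^2}{H_iK_i}\Big)\Big],\tag{2.10}
$$

$$
F=\sum_{i=1}^5\Big[\pm\, d(H_i^{-1})\wedge dt\wedge dx_i\wedge du_i\ \pm\ c_i'\,H_{i+1}K_{i+1}\,dx_i\wedge du_{i+2}\wedge du_{i+3}\wedge du_{i+4}\Big].\tag{2.11}
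$$

The ten signs are independent. Each pair of branes in this solution is of a type allowed in [14], so the maximum of nine does not survive cyclic dependence. Solutions without overall transverse space were known before, but the M2/M5 example recorded in [17] contains two fivebranes meeting on a string [18,21]. Their roots are not orthogonal.

**Solution II (nine branes).** Take the five ${\rm M2}_i$ and the four fivebranes obtained by adjoining $\{t,x_4,x_5\}$ to

$$
\{x_1,x_2,x_3\},\quad\{x_1,u_2,u_3\},\quad\{u_1,x_2,u_3\},\quad\{u_1,u_2,x_3\}.
$$

The intersection rule holds. Let the function of ${\rm M2}_4$ be affine in $u_5$, that of ${\rm M2}_5$ affine in $x_1$, and the other seven affine in $u_4$. The arrows go from those seven to ${\rm M2}_4$, from ${\rm M2}_4$ to ${\rm M2}_5$, and from ${\rm M2}_5$ to some of the seven. Lemma 1 applies.

**Solution III (nine branes).** Use coordinates $t,z,x,y$ and seven more, labelled by the points of the Fano plane. Take seven fivebranes, each along $t,z$ and the complement of one line. Add a membrane along $t,z,x$ and a wave along $z$. Let all nine functions be affine in $y$. This solution is known: it is the first nine-brane configuration in Eq. (39) of [15] (see also [16]).

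Setting some of the functions equal to 1 in any of these solutions deletes the corresponding branes and leaves a solution.

## 3 Orthogonal real roots up to duality

Let $Q$ be the root lattice and $W$ the Weyl group of $\mathcal G^{+++}$. An *orthogonal set* $S$ is a set of $N\geq1$ mutually orthogonal real roots, each taken up to sign. For a set $J$ of nodes of the Dynkin diagram, $\Phi_J$ denotes the roots supported on $J$.

We use Richardson's theorem [22]. It states that every involution of a Coxeter group is conjugate to the longest element $w_J$ of a finite standard parabolic subgroup, with $w_J=-1$ on the span of $J$. For other finiteness results on Weyl orbits of sets of real roots, see [23].

**Lemma 2:** *In any $\mathcal G^{+++}$, an orthogonal set is conjugate under $W$ to a subset of a finite system $\Phi_J$, with $|J|=N$ and $w_J=-1$ on the span of $J$. There are thus finitely many orbits of orthogonal sets.*

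Indeed, the product of the reflections in the roots of $S$ is an involution whose $(-1)$-eigenspace is the span of $S$. An element conjugating it to $w_J$ maps this span onto the span of $J$, and hence maps $S$ into $\Phi_J$.

We now specialise to $E_{11}$. Its diagram is a chain $1,\dots,10$ with node $11$ attached to node $8$. As in [7],

$$
Q=\Big\{a\in\mathbb Z^{11}:\sum_\mu a_\mu\in3\mathbb Z\Big\},\qquad a\cdot b=\sum_\mu a_\mu b_\mu-\frac19\sum_\mu a_\mu\sum_\nu b_\nu ,\tag{3.1}
$$

with $\alpha_i=e_i-e_{i+1}$ and $\alpha_{11}=e_9+e_{10}+e_{11}$. An M-brane has root $\sum_{\mu\in I_A}e_\mu$, and a wave has root $e_t-e_z$.

Reducing the entries modulo 2 identifies $Q/2Q$ with $\mathbb Z_2^{11}$. By (3.1), the only non-zero class orthogonal modulo 2 to all of $Q$ is $(1,\dots,1)$. It is therefore invariant under $W$. It is represented by

$$
r=\alpha_1+\alpha_3+\alpha_5+\alpha_7+\alpha_{11},\tag{3.2}
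$$

and also by the sum of the roots of the five ${\rm M2}_i$. The quotient $V=Q/(2Q+\mathbb Zr)$ is a ten-dimensional symplectic space over $\mathbb Z_2$.

An orthogonal set spans an isotropic subspace $U\subset V$, whose dimension we call $k$. We call $S$ *space-filling* if some of its roots sum to $r$ modulo $2Q$. Both $k$ and this property are invariant under $W$.

**Theorem 2:** *$E_{11}$ has exactly 22 orbits of orthogonal sets. They are listed in the table, where a star marks the space-filling ones.*

| orbit | $J$ | $N$ | $k$ | $L$ |
|---|---|---|---|---|
| $A_1$ | 1 | 1 | 1 | not used |
| $2A_1$ | 1, 3 | 2 | 2 | 6–11 |
| $3A_1$ | 7, 9, 11 | 3 | 3 | 1–4 |
| $4A_1$ | 5, 7, 9, 11 | 4 | 4 | 1, 2 |
| $5A_1$ | 3, 5, 7, 9, 11 | 5 | 5 | $\emptyset$ |
| $5A_1'\ \star$ | 1, 3, 5, 7, 11 | 5 | 4 | 9, 10 |
| $6A_1\ \star$ | 1, 3, 5, 7, 9, 11 | 6 | 5 | $\emptyset$ |
| $D_4$ | 7–9, 11 | 4 | 3 | 1–4 |
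| $D_4+A_1$ | 5, 7–9, 11 | 5 | 4 | 1, 2 |
| $D_4+2A_1$ | 3, 5, 7–9, 11 | 6 | 5 | $\emptyset$ |
| $D_4+3A_1\ \star$ | 1, 3, 5, 7–9, 11 | 7 | 5 | $\emptyset$ |
| $D_6$ | 5–9, 11 | 6 | 4 | 1, 2 |
| $D_6+A_1$ | 3, 5–9, 11 | 7 | 5 | $\emptyset$ |
| $D_6+2A_1\ \star$ | 1, 3, 5–9, 11 | 8 | 5 | $\emptyset$ |
| $D_8$ | 3–9, 11 | 8 | 5 | $\emptyset$ |
| $D_8+A_1\ \star$ | 1, 3–9, 11 | 9 | 5 | $\emptyset$ |
| $D_{10}\ \star$ | 1–9, 11 | 10 | 5 | $\emptyset$ |
| $E_7$ | 5–11 | 7 | 4 | 1, 2 |
| $E_7+A_1$ | 3, 5–11 | 8 | 5 | $\emptyset$ |
| $E_7+2A_1\ \star$ | 1, 3, 5–11 | 9 | 5 | $\emptyset$ |
| $E_8$ | 4–11 | 8 | 4 | 1, 2 |
| $E_8+A_1$ | 2, 4–11 | 9 | 5 | $\emptyset$ |

The last column lists an auxiliary subdiagram $L$, orthogonal to $J$, which is used below.

We first show that $J$ determines the orbit. The condition $w_J=-1$ means that the components of $J$ are of type $A_1$, $D_{2n}$, $E_7$ or $E_8$. In each of these the Weyl group is transitive on roots. The roots orthogonal to a given root in $E_8$, $E_7$, $D_{2n}$ form $E_7$, $D_6$, $D_{2n-2}+A_1$ respectively, where $D_2=2A_1$. By induction, every orthogonal set in $\Phi_J$ extends to one with $|J|$ elements, which we call a *frame*, and all frames of $\Phi_J$ are conjugate.

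Next we list the possible $J$. A component other than $A_1$ must contain the nodes $7,8,9,11$. So there is at most one, and it is the $D_4$, $D_6$, $D_8$, $D_{10}$, $E_7$ or $E_8$ shown in the table. All other nodes of $J$ are isolated.

Suppose that $i\in J$ is isolated, and that $j\notin J$ is adjacent to $i$ and to no other node of $J$. Then $s_is_j$ sends $\alpha_i$ to $\alpha_j$ and fixes the other simple roots of $J$. We may thus slide $i$ to $j$ without changing the orbit.

If a large component is present, the isolated nodes lie on the chain to its left. They can be slid into the positions shown, and the length of that chain bounds their number as in the table.

Suppose instead that all $N$ nodes are isolated. If $11\notin J$, slide them to $\{1,3,\dots,2N-1\}$. If $11\in J$, slide those among $1,\dots,7$ as far left as possible, and slide $9$ to $10$ if it is present. If node $7$ is now empty, slide $11$ to $8$, which returns us to the previous case. Otherwise $J$ is $\{1,3,5,7,11\}$ or $\{1,3,5,7,10,11\}$. There are therefore at most two orbits of type $5A_1$, and one of each other type.

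It remains to separate the orbits. The real roots in the span of $S$ form a system isomorphic to $\Phi_J$, so the type of $J$ is an invariant. Choose the frame to contain the mutually orthogonal simple roots $T=J\cap\{1,3,5,7,9,11\}$. For $E_8+A_1$, take $T=\{2,5,7,9,11\}$ instead. By (3.2), the frame is space-filling exactly when $J\supset\{1,3,5,7,11\}$. This gives the stars and distinguishes $5A_1'$ from $5A_1$.

Finally we compute $k$ for $N\geq2$. The image of $T$ in $V$ has dimension $|T|$, or $|T|-1$ for a starred orbit. This is the tabulated value, so that value is a lower bound for $k$. The subdiagram $L$ is empty or of type $A_2$, $A_4$ or $E_6$, and so has odd determinant. Its root lattice modulo 2 is thus a non-degenerate subspace $\bar L\subset V$ orthogonal to $U$. Hence $k\le5-\frac12|L|$, which is again the tabulated value. Equality gives

$$
U^\perp=U\oplus\bar L .\tag{3.3}
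$$

This completes the proof of Theorem 2.

**Lemma 3:** *The roots of Solutions I, II and III lie in the orbits $D_{10}$, $E_7+2A_1$ and $E_8+A_1$ respectively. Every orthogonal set is conjugate to a subset of one of them.*

Solution I has $N=10$, which fixes its orbit. Solution III has $N=9$ and no root with a $y$ component. It is not space-filling, so it lies in $E_8+A_1$.

Solution II has $N=9$ and is space-filling. Consider its four fivebranes together with ${\rm M2}_1,{\rm M2}_2,{\rm M2}_3$. These seven roots obey three independent relations modulo 2:

- the four fivebranes sum to zero;
- the first and fourth fivebranes sum to ${\rm M2}_1+{\rm M2}_2$;
- the first and third fivebranes sum to ${\rm M2}_1+{\rm M2}_3$.

They therefore have $k\le4$ and lie in the orbit $E_7$. The system $D_8+A_1$ has only 114 roots and cannot contain $E_7$, which has 126. So Solution II lies in $E_7+2A_1$.

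Every $J$ in the table is contained in the $J$ of one of these three orbits. A frame of the smaller system extends to a frame of the larger one, which proves the last statement.

## 4 Exotic phases and the complete correspondence

Following Keurentjes [7], we encode the temporal involution in a homomorphism $f:Q\to\mathbb Z_2$. Lorentzian M-theory corresponds to $f_0(a)=a_t\bmod2$. The Weyl orbit $\mathcal O$ of $f_0$ consists of the involutions of M-theory and of its exotic phases $M^*$ and $M'$ [7,8]. An extremal brane with root $\beta$ exists when $f(\beta)=1$. This is the sign condition of Section 3 of [5].

A *configuration* is a pair $(S,f)$, where $S$ is an orthogonal set, $f\in\mathcal O$, and $f=1$ on $S$. The roots of $S$ define commuting $sl(2)$ subalgebras, each stable under the involution and each with coset $SL(2)/SO(1,1)$. The product of their null geodesics,

$$
\mathcal V(\xi)=\prod_A\exp\big(\tfrac12\ln H_A\;\beta_A^\vee\big)\exp\big(\pm H_A^{-1}E_{\beta_A}\big),\qquad\frac{d^2H_A}{d\xi^2}=0,\tag{4.1}
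$$

is the exact solution of $\mathcal S_{\mathcal G}$ found in [5] (see also [13]). The functions $H_A$ and the signs are free parameters of the configuration. Two configurations are *dual* if they are related by $(S,f)\mapsto(wS,f\circ w^{-1})$ with $w\in W$.

A single orbit of roots could in principle split into several duality classes, some of which exist only with several times. The next lemma shows that this does not happen.

**Lemma 4:** *Two configurations $(S,f)$ and $(S,f')$ with the same roots are dual.*

The proof uses standard properties of a non-degenerate quadratic form $q$ on $\mathbb Z_2^{2m}$:

- its Arf invariant is additive over orthogonal sums;
- the invariant is 0 exactly when $q$ vanishes on a subspace of dimension $m$;
- adding the linear form $a\mapsto v\cdot a$ changes the invariant by $q(v)$;
- $q$ takes the value 1 exactly $2^{m-1}(2^m-1)$ times if the invariant is 0, and $2^{m-1}(2^m+1)$ times if it is 1.

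Put $q(a)=\frac12a^2\bmod 2$ and $q_f=q+f$. We have $q(r)=1$. Also $f(r)=1$ throughout $\mathcal O$, because $f_0(r)=1$ and $r$ is invariant modulo 2. Hence $q_f$ descends to $V$. It vanishes on the subspace $U$ of any configuration, since $q_f(\beta)=1+1=0$ on each brane.

Solution I has $k=5$, so $q_{f_0}$ has Arf invariant 0. The same then holds for every $f\in\mathcal O$.

Suppose first that $N\ge2$, and take $S$ as in the table. The subspace $U$ has half the dimension of $\bar L^\perp$, so $q_f$ has Arf invariant 0 on $\bar L^\perp$. It therefore has Arf invariant 0 on $\bar L$ too.

For $L=A_2,A_4,E_6$ there are $3,10,36$ roots up to sign. They are distinct modulo 2, because two non-proportional roots differ by a vector of norm at most 6, while twice a non-zero lattice vector has norm at least 8. These numbers are $2^{m-1}(2^m+1)$ for $m=1,2,3$. So $q$ has Arf invariant 1 on $\bar L$, and the vectors with $q=1$ are precisely the classes of roots.

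Write $f(a)=v\cdot a$ on $\bar L$. Since $q_f$ has Arf invariant 0 there, $q(v)=1$, and $v$ is the class of a root. The same is true for $f'$. The Weyl group of $L$ is transitive on its roots and fixes $S$, so we may assume that $f=f'$ on $\bar L$. For empty $L$ this step is not needed.

Now $f-f'$ is a linear form on $V$ that vanishes on $U\oplus\bar L$. By (3.3) it equals $a\mapsto u\cdot a$ with $u\in U$. Write $u$ as a sum of roots $\beta\in S$. Each reflection $s_\beta$ preserves $S$, and

$$
f(s_\beta a)=f(a)+(\beta\cdot a)f(\beta)=f(a)+\beta\cdot a .
$$

The product of these reflections therefore takes $f$ to $f'$.

Finally let $S=\{\alpha_1\}$. The root

$$
\gamma=\alpha_1+2(\alpha_2+\dots+\alpha_8)+\alpha_9+\alpha_{11}
$$

is the highest root of $D_{10}$, and it is orthogonal to $\alpha_1$. We have $f(\gamma)+f(\alpha_9)+f(\alpha_{11})=f(\alpha_1)=1$. So at least one of $\gamma,\alpha_9,\alpha_{11}$ extends $S$ to a two-brane configuration. By the case already proved, that configuration is dual to two membranes with involution $f_0$. Hence $(S,f)$ is dual to one membrane with $f_0$. All such membranes are related by permutations of the spatial directions. This proves the lemma.

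We can now state the main result. A direction $\mu$ is *overall transverse* if $\beta_\mu=0$ for every $\beta\in S$.

**Theorem 3:** *Consider all intersecting extremal brane solutions (4.1) of the $E_{11}$ theory, with real roots of any level and in any phase of $\mathcal O$.*

1. *They fall into exactly 22 duality classes, one for each row of the table.*
2. *Each class contains a subconfiguration of Solution I, II or III with the Lorentzian involution. For that representative, (4.1) is the restriction to a straight line of an exact solution of eleven-dimensional supergravity.*
3. *A class has a representative with an overall transverse direction if and only if it is unstarred. Each of the seven starred classes contains five branes dual to the membranes ${\rm M2}_1,\dots,{\rm M2}_5$.*
4. *The largest number of branes is ten, attained only by the class of (2.10)–(2.11). With an overall transverse direction it is nine.*

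To prove this, let $(S,f)$ be a configuration. By Lemma 3, some $w\in W$ maps $S$ to a subset $S'$ of Solution I, II or III. Both $(S',f\circ w^{-1})$ and $(S',f_0)$ are configurations, and they are dual by Lemma 4. So each of the 22 orbits of Theorem 2 carries exactly one duality class. This proves part 1.

Deleting the other branes from Solution I, II or III gives a supergravity solution with roots $S'$. Each $H_A$ in it is an arbitrary affine function of one spatial coordinate. On the line where all spatial coordinates equal $\xi$, the $H_A$ become arbitrary affine functions of $\xi$. The metric and the potentials $\pm H_A^{-1}$ are then the fields of (4.1), in the parametrisation given in Section 2 of [5]. This proves part 2.

For part 3, all entries of $r$ are odd, so a space-filling set has no overall transverse direction. This holds in every duality frame, because the property is invariant under $W$. A starred orbit contains $5A_1'$, which is the orbit of the five membranes.

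Conversely, every unstarred orbit is contained in $D_8$, $E_7+A_1$ or $E_8+A_1$. Each of these three has a representative with an overall transverse direction:

- Deleting ${\rm M2}_5$ and ${\rm M5}_5$ from Solution I leaves eight branes transverse to $u_5$. Their orbit is $D_8$, since $D_{10}$ has no exceptional subsystem.
- Deleting ${\rm M2}_5$ from Solution II leaves eight branes transverse to $u_5$. They include the $E_7$ set and lie inside $E_7+2A_1$, so their orbit is $E_7+A_1$.
- Solution III is transverse to $y$.

Part 4 is read off from the table. This completes the proof of Theorem 3.

The integer $k$ also counts supersymmetries. Take a subconfiguration of Solution I or II and put $\epsilon=e^{p_t/2}\epsilon_0$ with $\epsilon_0$ constant. In an orthonormal frame, the spin connection and, by (2.6), the four-form are linear in the quantities $e^{-p_y}\partial_yh_A$. The coefficients are the same as for a single brane. The Killing spinor equation is therefore a sum of single-brane expressions. It holds if $\Gamma_{I_A}\epsilon_0=\pm\epsilon_0$ for each $A$, with the sign fixed by that of $F_A$.

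The matrices $\Gamma_{I_A}$ square to 1, and they commute because the products $\beta_A\cdot\beta_B$ are even. A product of them is $\pm1$ if the corresponding roots sum to zero in $V$, and is traceless otherwise. Each non-zero common eigenspace thus has dimension $32/2^k$. For suitable signs of the charges the solution preserves this many supercharges, and in particular the ten-brane solution is supersymmetric. The two classes taken from Solution III, $E_8$ and $E_8+A_1$, preserve $1/16$ and $1/32$ of the supersymmetry [15], again as given by $k$.

We close with the scope of these results. Solutions I–III are defined where all $H_A>0$. Like other solutions with linear harmonic functions, they are not asymptotically flat, and we have not studied sources or global completions. The bound of ten concerns orthogonal roots and does not cover fivebranes meeting on a string. Theorem 1 and Lemma 2 hold for general theories, whereas the complete correspondence is proved only for $\mathcal G=E_8$. For that case, every threshold intersection (4.1), however exotic its branes or its signature, is dual to one made of membranes, fivebranes and at most one wave in a space-time with one time.
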